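\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{atheorem}{Theorem}
\newtheorem{acorollary}[atheorem]{Corollary}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sq}{\mathfrak{sq}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\title{A recursion for the cup-$i$ products on the Khovanov complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cantero Mor\'an's theorem that ordered augmented
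semi-simplicial objects in the Burnside category carry natural stable cup-$i$
products. The coefficients of the products are defined by a recursion, and the
coboundary formula follows from an identity $\partial\partial=0$. Solving the
recursion gives back the original formulas.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology with $\bF_2$ coefficients acquired Steenrod squares in 2014,
when Lipshitz and Sarkar \cite{LS} realised it as the cohomology of a spectrum.
They made the second square combinatorial in \cite{LS-Steenrod}. With Lawson,
they then reduced the input of the construction to a functor $\cF_D$ from a cube
to the Burnside category, and asked whether the Steenrod operations can be read
directly from that functor \cite{LLS,LLS-cube}.

In 2019, Cantero Mor\'an \cite{CM} extended Steenrod's cup-$i$ products
\cite{Steenrod} to a class of objects that includes these functors. Rajapakse
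\cite{Raj} has recently proved that the resulting second square is the one of
Lipshitz and Sarkar. The purpose of this note is to give a simpler proof of the
main theorem of \cite{CM}.

\subsection*{Stable symmetric multiplications}
All coefficients are in $\bF_2$. Following \cite{CM}, linear maps
$\smile_i\colon C^p\otimes C^q\to C^{p+q-i}$, $i\in\bZ$, form a \emph{stable
symmetric multiplication} on a cochain complex $(C^*,d)$ if
\begin{equation}\label{eq:cob}
d(\alpha\smile_i\beta)=d\alpha\smile_i\beta+\alpha\smile_i d\beta
+\alpha\smile_{i-1}\beta+\beta\smile_{i-1}\alpha .
\end{equation}
The associated \emph{Steenrod squares} are given on $H^n(C^*)$ by
$\Sq^i[\alpha]=[\alpha\smile_{n-i}\alpha]$. The three statements below are due to
Cantero Mor\'an, and the first is his main theorem.

\begin{atheorem}\label{thm:A}
Every ordered augmented semi-simplicial object $X_\bullet$ in the Burnside
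category has an explicit stable symmetric multiplication on $C^*(X_\bullet)$.
Free order-preserving maps $f$ satisfy
$f^*(\alpha\smile_i\beta)=f^*\alpha\smile_i f^*\beta$, and on semi-simplicial sets
the operations are Steenrod's cup-$i$ products.
\end{atheorem}

\begin{atheorem}\label{thm:B}
The squares $\Sq^i$ commute with $f^*$ for every map $f$, free or not. Hence they
are independent of the order.
\end{atheorem}

\begin{acorollary}\label{cor:C}
The Khovanov complex of an oriented link diagram $D$ with $n_-$ negative
crossings, with degrees raised by $n_--1$, has an explicit stable symmetric
multiplication. The operations
\[
\Sq^i\colon \Kh^n(D)\lra\Kh^{n+i}(D),\qquad
\Sq^i[\alpha]=[\alpha\smile_{n+n_--1-i}\alpha],
\]
are unchanged by Reidemeister moves and by reordering the crossings.
\end{acorollary}

The only earlier proof of Theorem~\ref{thm:A} that we know is the original one.
It starts from a formula that counts maximal chains of pairs of sets. The terms
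of \eqref{eq:cob} are expanded in several auxiliary products of spans and matched
by explicit bijections, and the remainder is cancelled by a mod~$2$ degree theorem
for edge-coloured graphs \cite[\S\S3--4]{CM}.

We treat \eqref{eq:cob} instead as an equation to be solved. A product is
specified by a coefficient $c(s,t)$ for each pair of span elements with a common
source. These pairs generate a chain complex with differential $\partial$, and
\eqref{eq:cob} follows from
\[
c(s,t)+c(t,s)=c\,\partial(s,t).
\]
Steenrod's coefficients solve this on a subcomplex that contains all the pairs
$(s,s)$. Outside it, the order singles out one of $(s,t)$ and $(t,s)$. We
\emph{define} $c$ to be $c\partial$ on that one and $0$ on the other, and the
equation then holds by induction because $\partial\partial=0$. The products so
obtained are those of \cite{CM}, up to the convention of which argument is
written first.

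One definition needs a comment. We call a free map order-preserving if it respects
the order between span elements with a common source. This is the property used
in the proof in \cite[\S6.1]{CM}. The definition printed there asks for it only
when the targets also have the same image, and Example~\ref{ex:weak} shows that
under that wording no operations at all could satisfy Theorem~\ref{thm:A}.

\subsection*{Outline of the paper}
Section~\ref{sec:objects} fixes notation. The products are defined in
Section~\ref{sec:products} and \eqref{eq:cob} is proved in
Section~\ref{sec:proof}. Together with Proposition~\ref{prop:free}, this is the
whole proof of Theorem~\ref{thm:A}. Section~\ref{sec:closed}, which is not used
elsewhere, solves the recursion and recovers the formulas of \cite{CM}.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:nat} and Corollary~\ref{cor:C}
in Section~\ref{sec:cubes}. Two examples close the paper. The only results that we
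use without proof are the construction and invariance of $\cF_D$ \cite{LLS-cube},
which enter only in Corollary~\ref{cor:C}.

\subsection*{Acknowledgments}
The setting and the sign rule in Definition~\ref{df:positive} come from
\cite{CM}. Restricting an invariant cochain to a fundamental domain and taking
the coboundary is the classical construction of the Smith classes of a free
involution; see \cite{Wu,Parsa}. Lemma~\ref{lem:flat} is Steenrod's coboundary
formula, written in terms of deleted vertices as in Medina-Mardones \cite{MM},
and its telescoping sum is the count of alternating faces behind Ky Fan's lemma
\cite{Fan}. The cone in Section~\ref{sec:nat} is a variant of the mapping cylinder
of \cite[\S6.2]{CM}. Lemma~\ref{lem:reorder} is a one-coordinate form of the prism
argument of \cite[\S7.2]{CM}, which goes back to \cite{Steenrod}.

\section{Semi-simplicial objects in the Burnside category}\label{sec:objects}

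\subsection{Arrows}
The elements of $[n]=\{0,\dots,n\}$, $n\geq-1$, are called \emph{vertices}. When a
set $W$ of vertices is deleted, the others keep their names. That is, we identify
$[n]\sm W$ with $[n-|W|]$ by the increasing bijection.

An \emph{augmented semi-simplicial object in the Burnside category}, or
\emph{object} for short, consists of sets of \emph{simplices} $X_n$ for $n\geq-1$,
spans
\[
X_n\longleftarrow Q^n_U\lra X_{n-|U|}\qquad(U\subset[n])
\]
whose left legs have finite fibres, and bijections of spans
\[
Q^n_W\times_{X_{n-|W|}}Q^{n-|W|}_{U\sm W}\ \cong\ Q^n_U\qquad(W\subset U).
\]
The span $Q^n_\emptyset$ is the identity, and the bijections are associative and
unital \cite[\S2]{CM}. An \emph{order} on $X_\bullet$ is a total order on each
$Q^n_U$.

We regard $s\in Q^n_U$ as an \emph{arrow} of \emph{type} $U$ and \emph{length}
$|U|$, from its image in $X_n$ to its image in $X_{n-|U|}$. An \emph{edge} is an
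arrow of length one. The bijections define a composition of arrows, which we
write from left to right. In this standard language (see for instance \cite{Nie}),
the axioms say that simplices and arrows form a category, in which the arrows of
length zero are the identities and each simplex is the source of finitely many
arrows, and that
\begin{itemize}
\item[(F)] if $s$ has type $U$ and $W\subset U$, then $s$ factors uniquely as an
arrow $s|_W$ of type $W$ followed by an arrow $s/W$ of type $U\sm W$.
\end{itemize}
For disjoint $A,B\subset U$, uniqueness gives
\begin{equation}\label{eq:rules}
(s|_{A\cup B})|_A=s|_A,\qquad (s|_{A\cup B})/A=(s/A)|_B,\qquad
(s/A)/B=s/(A\cup B).
\end{equation}
We omit braces around single vertices, and write $s-u$ for $s|_{U\sm\{u\}}$.

A cochain $\alpha\in C^n(X_\bullet)$ is a function $X_n\to\bF_2$. We write
$\alpha(s)$ for its value at the target of an arrow $s$. The coboundary is
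$(d\alpha)(x)=\sum_e\alpha(e)$, summed over the edges with source $x$.

\subsection{Maps}\label{ssec:maps}
A \emph{map} $f\colon X_\bullet\to Y_\bullet$ consists of spans
$X_n\leftarrow F_n\to Y_n$, whose left legs have finite fibres, and bijections of
spans
\[
Q^n_U(X)\times_{X_{n-|U|}}F_{n-|U|}\ \cong\ F_n\times_{Y_n}Q^n_U(Y).
\]
We write $s\varphi'\sim\varphi t$ if $(s,\varphi')$ corresponds to $(\varphi,t)$.
The bijection must be the identity for $U=\emptyset$, and
\begin{equation}\label{eq:map}
s_1\varphi_1\sim\varphi_0t_1\ \text{ and }\ s_2\varphi_2\sim\varphi_1t_2
\quad\text{imply}\quad (s_1s_2)\varphi_2\sim\varphi_0(t_1t_2).
\end{equation}
The induced cochain map is $(f^*\alpha)(x)=\sum_\varphi\alpha(\varphi)$, summed
over the $\varphi\in F_n$ with source $x$.

The map is \emph{free} if every $F_n\to X_n$ is injective. Let $E$ be the union of
the images. A free map is then the same as a functor $f$, defined on the full
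subcategory spanned by $E$ and preserving degrees and types, such that
\begin{enumerate}
\item every arrow that ends in $E$ starts in $E$, and
\item for $x\in E$, the arrows from $x$ to $E$ are sent bijectively to the arrows
with source $f(x)$.
\end{enumerate}
It is \emph{order-preserving} if the bijections in (2) are increasing on the
arrows of each type.

\section{Stable symmetric multiplications}\label{sec:products}

Fix an ordered object $X_\bullet$.

\subsection{Forks}
A \emph{fork} at $x\in X_n$ is an ordered pair $(s,t)$ of arrows with source $x$.
Their types will always be called $U$ and $V$. The fork has \emph{length}
$|U|+|V|$ and \emph{index} $n-|U|-|V|$. On the $\bF_2$-vector space with basis the
forks, define $T(s,t)=(t,s)$ and $\partial=L+R+S$, where
\begin{align*}
L(s,t)&=\sum_{s=s'e}(s',t)=\sum_{u\in U}(s-u,t),\\
R(s,t)&=\sum_{t=t'e}(s,t')=\sum_{v\in V}(s,t-v),\\
S(s,t)&=\sum_{s=es',\ t=et'}(s',t')=\sum_{w\in U\cap V,\ s|_w=t|_w}(s/w,t/w).
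\end{align*}
In each line the first sum runs over factorisations in which $e$ is an edge, and
it equals the second by (F). The summands are the \emph{faces} of $(s,t)$. They
are shorter than $(s,t)$, and their index is larger by one.

\begin{df}\label{df:positive}
The \emph{overlap} of $(s,t)$ is the fork $(a,b)=(s|_{U\cap V},t|_{U\cap V})$. We
call $(s,t)$ \emph{flat} if $a=b$. We call it \emph{positive} if its index is odd
and $a<b$, or its index is even and $a>b$.
\end{df}

Forks with $U\cap V=\emptyset$ are flat. If $(s,t)$ is not flat, then exactly one
of $(s,t)$ and $(t,s)$ is positive.

\subsection{The products}
The vertices in $[n]\sm(U\cup V)$ are said to be \emph{kept} by $(s,t)$. A vertex
of $U\sm V$ is \emph{well placed} if an odd number of kept vertices precede it,
and a vertex of $V\sm U$ is \emph{well placed} if an even number do. Put
$\eps(s,t)=1$ if all vertices of $U\sm V$ and $V\sm U$ are well placed, and
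$\eps(s,t)=0$ otherwise.

\begin{df}
Define a linear form $c$ on forks, by recursion on the length, as
\begin{equation}\label{eq:c}
c(s,t)=\begin{cases}
\eps(s,t)&\text{if $U\cap V=\emptyset$,}\\
c\,\partial(s,t)&\text{if $(s,t)$ is positive,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $\alpha\in C^p(X_\bullet)$, $\beta\in C^q(X_\bullet)$ and $x\in X_{p+q-i}$, set
\begin{equation}\label{eq:cup}
(\alpha\smile_i\beta)(x)=\sum_{(s,t)}c(s,t)\,\alpha(s)\,\beta(t).
\end{equation}
The sum runs over the finitely many forks at $x$ such that $s$ ends in $X_p$ and
$t$ ends in $X_q$. All of them have index $i$.
\end{df}

\begin{theorem}\label{thm:main}
The operations \eqref{eq:cup} satisfy \eqref{eq:cob}.
\end{theorem}

\begin{proposition}\label{prop:steenrod}
If $X_\bullet$ is a semi-simplicial set, the operations \eqref{eq:cup} are
Steenrod's cup-$i$ products. In particular they vanish for $i<0$.
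\end{proposition}

\begin{proof}
Here $X_{-1}=\emptyset$, and each $x\in X_n$ is the source of exactly one arrow of
each type $U\neq[n]$. So every fork is flat, and only those with
$U\cap V=\emptyset$ and $\eps=1$ contribute. Such a fork keeps $i+1$ vertices and
is determined by them. It keeps at least one, since otherwise $V=[n]$. Thus the
sum is empty for $i<0$, and for $i\geq0$ it is
\[
\sum_{0\leq j_0<\dots<j_i\leq n}
\alpha\bigl(x_{[0,j_0]\cup[j_1,j_2]\cup\cdots}\bigr)\,
\beta\bigl(x_{[j_0,j_1]\cup[j_2,j_3]\cup\cdots}\bigr),
\]
where $x_J$ is the face of $x$ spanned by $J$ and the last interval is $[j_i,n]$.
This is Steenrod's formula.
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{The complex of forks}

\begin{lemma}\label{lem:dd}
We have $\partial T=T\partial$ and $\partial\partial=0$.
\end{lemma}

\begin{proof}
Conjugation by $T$ exchanges $L$ with $R$ and fixes $S$, which gives the first
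identity.

Both $LR$ and $RL$ send $(s,t)$ to the sum of the $(s',t')$ over all
factorisations $s=s'e$, $t=t'e'$ with $e,e'$ edges. Both $LS$ and $SL$ give the
sum over $s=es'e'$, $t=et'$, and symmetrically $RS=SR$. Hence
$\partial\partial=L^2+R^2+S^2$. These three operators are sums over the
factorisations $s=s'ee'$, over $t=t'ee'$, and over $s=ee's'$, $t=ee't'$,
respectively. By (F), an arrow of length two can be written as $ee'$ in exactly
two ways, so in each sum the terms cancel in pairs.
\end{proof}

We record how the overlap and $\eps$ pass to faces. Let $(s,t)$ have overlap
$(a,b)$. By \eqref{eq:rules}, its faces have the following overlaps.
\begin{equation}\label{eq:table}
\begin{array}{lll}
\text{face}&\text{condition}&\text{overlap}\\ \hline
(s-u,t),\ (s,t-v)\quad&u\in U\sm V,\ v\in V\sm U\quad&(a,b)\\
(s-w,t),\ (s,t-w)&w\in U\cap V&(a-w,b-w)\\
(s/w,t/w)&w\in U\cap V,\ a|_w=b|_w&(a/w,b/w)
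\end{array}
\end{equation}
The faces in the last two rows keep the same vertices as $(s,t)$, and $w$ is well
placed in exactly one of $(s-w,t)$ and $(s,t-w)$. Therefore
\begin{equation}\label{eq:eps}
\eps(s-w,t)+\eps(s,t-w)=\eps(s,t),\qquad \eps(s/w,t/w)=\eps(s,t).
\end{equation}

\subsection{The equation for the coefficients}

\begin{lemma}\label{lem:flat}
If $(s,t)$ is flat, then $c\,\partial(s,t)=c(s,t)+c(t,s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:table} all faces of $(s,t)$ are flat, so only those with disjoint
types contribute to the left side. If $|U\cap V|\geq2$ there are none, and both
sides vanish. If $U\cap V=\{w\}$ they are $(s-w,t)$, $(s,t-w)$ and $(s/w,t/w)$, and
both sides vanish by \eqref{eq:eps}.

If $U\cap V=\emptyset$, let $u_1<\dots<u_m$ be the vertices of $U\cup V$. Put
$p_j=1$ if $u_j$ is well placed and $p_j=0$ if not, and put $\bar p_j=1+p_j$. There
is one face for each $j$. In it $u_j$ becomes a kept vertex, which changes the
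status of exactly $u_{j+1},\dots,u_m$. Inserting the factor $p_j+\bar p_j=1$, we
get a telescoping sum:
\[
c\,\partial(s,t)=\sum_{j=1}^m p_1\cdots p_{j-1}\,(p_j+\bar p_j)\,
\bar p_{j+1}\cdots\bar p_m=p_1\cdots p_m+\bar p_1\cdots\bar p_m .
\]
The last two terms are $c(s,t)$ and $c(t,s)$.
\end{proof}

\begin{proposition}\label{prop:key}
The identity $c\partial=c+cT$ holds on all forks.
\end{proposition}

\begin{proof}
We use induction on the length. By Lemma~\ref{lem:flat} we may assume that $(s,t)$
is not flat. The identity holds on its faces, so Lemma~\ref{lem:dd} gives
\[
c\,\partial(s,t)+c\,\partial(t,s)=(c+cT)\,\partial(s,t)
=c\,\partial\partial(s,t)=0 .
\]
Thus $c\partial$ takes the same value on $(s,t)$ and on $(t,s)$. By \eqref{eq:c},
$c$ takes this value on the positive one of the two, and vanishes on the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha\in C^p$, $\beta\in C^q$ and $x\in X_{p+q-i+1}$. For a linear form
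$\gamma$ on forks, put $\langle\gamma\rangle=\sum\gamma(s,t)\alpha(s)\beta(t)$,
summed over the forks at $x$ that end in $X_p\times X_q$. Then
\begin{align*}
(d\alpha\smile_i\beta)(x)&=\sum_{s',t,e}c(s',t)\,\alpha(s'e)\,\beta(t)
=\langle cL\rangle,\\
(\alpha\smile_i d\beta)(x)&=\sum_{s,t',e}c(s,t')\,\alpha(s)\,\beta(t'e)
=\langle cR\rangle,\\
d(\alpha\smile_i\beta)(x)&=\sum_{e,s',t'}c(s',t')\,\alpha(es')\,\beta(et')
=\langle cS\rangle,
\end{align*}
while $(\alpha\smile_{i-1}\beta)(x)=\langle c\rangle$ and
$(\beta\smile_{i-1}\alpha)(x)=\langle cT\rangle$. The five terms add up to
$\langle c\partial+c+cT\rangle=0$.
\end{proof}

\section{Solving the recursion}\label{sec:closed}

Let $a,b$ be arrows with the same source and the same type $W$. Call a pair $(A,B)$
of disjoint subsets of $W$ \emph{increasing} if $a|_A=b|_A$ and
$(a/A)|_B<(b/A)|_B$. Consider the sequences of $|W|$ increasing pairs that start at
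$(\emptyset,W)$, and in which each step removes a vertex from $B$ and either
discards it or adds it to $A$. Let $N(a,b)\in\bF_2$ be their number, with
$N(a,b)=1$ if $W=\emptyset$.

If $W\neq\emptyset$, then $N(a,b)=0$ unless $a<b$. When $a<b$, it equals
\[
M(a,b):=\sum_{w\in W}N(a-w,b-w)+\sum_{w\in W,\ a|_w=b|_w}N(a/w,b/w).
\]
Indeed, both are $1$ if $|W|=1$, and for $|W|\geq2$ one sorts the sequences by
their first step and uses \eqref{eq:rules}. Write $N_k(a,b)$ for $N(a,b)$ if $k$ is
odd and for $N(b,a)$ if $k$ is even, and define $M_k$ likewise.

\begin{proposition}\label{prop:closed}
A fork $(s,t)$ with index $k$ and overlap $(a,b)$ has
\[
c(s,t)=\eps(s,t)\,N_k(a,b).
\]
\end{proposition}

\begin{proof}
This is immediate from \eqref{eq:c} unless $(s,t)$ is positive. In that case we use
induction on the length and apply the formula to the faces, which have index
$k+1$. Those in the first row of \eqref{eq:table} contribute nothing, because
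$N_{k+1}(a,b)=0$. By \eqref{eq:eps}, the other two rows give
\[
c\,\partial(s,t)=\eps(s,t)\,M_{k+1}(a,b).
\]
The same computation applies to the forks $(a,b)$ and $(b,a)$, since they are no
longer than $(s,t)$ and have no faces in the first row. They have $\eps=1$, so
$c\,\partial(a,b)$ and $c\,\partial(b,a)$ are $M(a,b)$ and $M(b,a)$ in some order.
These values are equal by Proposition~\ref{prop:key}. Hence
$M_{k+1}(a,b)=M_k(a,b)$, which is $N_k(a,b)$ because $(s,t)$ is positive.
\end{proof}

This is the formula of \cite[\S3]{CM}. In the notation used there,
$s|_A=\lambda_A(s)$ and $(s/A)|_B=\lambda_{A,B}(s)$, and the sequences counted by
$N_k(a,b)$, read backwards, are the maximal chains in
$\mathcal O_{t,s}(U\cap V)^+$. The $j$th vertex $u$ of $U\cup V$ is preceded by
$u-j+1$ kept vertices. So $\eps(s,t)=1$ if and only if $V$ and $U$ are the odd and
even parts, in the sense of \cite{CM}, of the multiset $U+V$. Therefore our
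$\alpha\smile_i\beta$ is the cochain written $\beta\smile_i\alpha$ in \cite{CM}.
Exchanging the arguments affects neither \eqref{eq:cob} nor the squares. We have
chosen the order for which $\smile_0$ is the usual cup product.

\section{Naturality}\label{sec:nat}

\subsection{Naturality of the products}
The next proposition, with Theorem~\ref{thm:main} and
Proposition~\ref{prop:steenrod}, completes the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:free}
If $f\colon X_\bullet\to Y_\bullet$ is free and order-preserving, then
$f^*(\alpha\smile_i\beta)=f^*\alpha\smile_if^*\beta$.
\end{proposition}

\begin{proof}
Let $E$ be as in Section~\ref{ssec:maps}, and consider the forks whose two arrows
end in $E$. By (1), their faces and overlaps are again of this kind. The functor
$f$ respects the factorisations (F), and it is strictly increasing on the arrows
with a given source and type. On these forks it therefore commutes with
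$\partial$, preserves $\eps$, and preserves and reflects positivity. Induction on
the length gives $c(f(s),f(t))=c(s,t)$.

Only these forks contribute to $(f^*\alpha\smile_if^*\beta)(x)$. If $x\in E$, they
correspond by (2) to the forks at $f(x)$, so the sum is
$(\alpha\smile_i\beta)(f(x))$. If $x\notin E$ there are none, and both sides vanish
at $x$.
\end{proof}

\subsection{Suspensions and cones}
The \emph{suspension} $\Sigma X_\bullet$ has the same simplices and arrows as
$X_\bullet$, but each simplex is given a new last vertex, which no arrow deletes.
Thus $(\Sigma X)_{n+1}=X_n$. We give it the \emph{reversed} order. The index of
every fork goes up by one, so the same forks are positive. Since $\partial$ and
$\eps$ do not change, neither does $c$, and
\begin{equation}\label{eq:susp}
\Sigma\alpha\smile_{i+1}\Sigma\beta=\Sigma(\alpha\smile_i\beta).
\end{equation}
In particular, the squares commute with suspension.

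The \emph{cone} of a map $f\colon X_\bullet\to Y_\bullet$ is the object $Z_\bullet$
obtained from the disjoint union of $\Sigma X_\bullet$ and $Y_\bullet$ by adding
one \emph{mixed} arrow for each relation $s\varphi'\sim\varphi t$. If $s$ has
source $x\in X_n$ and type $U$, this arrow goes from $x$ to the target of $t$ and
has type $U\cup\{n+1\}$. We denote it by either side of the relation, and compose
by
\[
s_0(s\varphi')=(s_0s)\varphi',\qquad(\varphi t)t_0=\varphi(tt_0).
\]
The only case of associativity not inherited from $X_\bullet$ or $Y_\bullet$ is
that of $s_0$, $\varphi t$, $t_0$. If $s_0\varphi\sim\varphi_0t'$, both bracketings
equal $\varphi_0(t'tt_0)$ by \eqref{eq:map}. Property (F) for a mixed arrow and a
set $W$ is property (F) for $t$ if $n+1\in W$, and for $s$ if $n+1\notin W$. So
$Z_\bullet$ is an object.

\subsection{Naturality of the squares}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
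Extend the orders of $\Sigma X_\bullet$ and $Y_\bullet$ to the cone $Z_\bullet$.
The inclusion $Y_\bullet\to Z_\bullet$ and the partially defined identity
$Z_\bullet\to\Sigma X_\bullet$ are free and order-preserving. By
Proposition~\ref{prop:free}, both maps in the exact sequence
\[
0\lra C^*(\Sigma X_\bullet)\lra C^*(Z_\bullet)\lra C^*(Y_\bullet)\lra0
\]
preserve the products. Let $\alpha$ be a cocycle on $Y_\bullet$ and let
$\tilde\alpha$ be its extension by zero. The mixed edges are the elements of the
sets $F_n$, so $d\tilde\alpha=\Sigma f^*\alpha$. Thus the connecting homomorphism
is $\Sigma f^*$. By \eqref{eq:cob} and \eqref{eq:susp},
\[
d(\tilde\alpha\smile_k\tilde\alpha+\tilde\alpha\smile_{k+1}d\tilde\alpha)
=d\tilde\alpha\smile_{k+1}d\tilde\alpha=\Sigma(f^*\alpha\smile_kf^*\alpha).
\]
The cochain in parentheses on the left restricts to $\alpha\smile_k\alpha$ on
$Y_\bullet$. Hence $f^*[\alpha\smile_k\alpha]=[f^*\alpha\smile_kf^*\alpha]$ for all
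$k$. Independence of the order is the case where $f$ is the identity.
\end{proof}

\section{Cubes and Khovanov homology}\label{sec:cubes}

A \emph{cube} $F$ on a finite set $K$ is a strictly unital contravariant
pseudo-functor from the subsets of $K$ to the Burnside category. It consists of
sets $F(A)$, spans from $F(A)$ to $F(B)$ for $B\subset A$, and associative and
unital composition bijections. A total order on $K$ turns $F$ into an object
$\Lambda F$. An element of $F(A)$ is a simplex with vertex set $A$, and an element
of the span from $F(A)$ to $F(B)$ is an arrow of type $A\sm B$. Over $\bF_2$, the
complex $C^*(\Lambda F)$ does not depend on the order of $K$.

\begin{lemma}\label{lem:reorder}
The squares on $H^*(\Lambda F)$ do not depend on the order of $K$.
\end{lemma}

\begin{proof}
It suffices to compare two orders that differ in the position of one element $v$.
Add a copy $v'$ of $v$ to $K$, placing $v$ in the first of these positions and $v'$
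in the second. Let $\pi\colon K\cup\{v'\}\to K$ identify $v'$ with $v$, and let $G$
be the cube $A\mapsto F(\pi(A))$. The subsets that avoid $v'$, and those that avoid
$v$, give inclusions $j$ and $j'$ of the two versions of $\Lambda F$ into
$\Lambda G$.

On chains, the cokernel of $j$ is the mapping cone of an identity, so $j^*$ is an
isomorphism in cohomology. For $x\in F(A)$, let $h(x)$ be the copy of $x$ in
$G(A\cup\{v'\})$ if $v\in A$, and $0$ otherwise. Then $dh+hd=j+j'$, so $j^*=j'^*$
in cohomology. By Theorem~\ref{thm:B}, this one isomorphism carries the squares of
$\Lambda G$ to those of both versions of $\Lambda F$.
\end{proof}

Lawson, Lipshitz and Sarkar associate to a diagram $D$ a cube $\cF_D$ on its set of
crossings, such that $C^*(\Lambda\cF_D)$ is the Khovanov complex with degrees raised
by $n_--1$. The main theorem of \cite{LLS-cube} states that the cubes of two
diagrams of the same link, with their degree shifts, are connected by a zig-zag of
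the following moves:
\begin{enumerate}
\item[(i)] a natural transformation of cubes that induces a chain homotopy
equivalence;
\item[(ii)] extension by empty sets along a face inclusion, with the compensating
shift of degrees.
\end{enumerate}
Up to renaming coordinates, a face inclusion is the map $A\mapsto A\cup B$ from the
subsets of $K$ to the subsets of a disjoint union $K\sqcup B\sqcup B'$.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Apply Theorem~\ref{thm:A} to $\Lambda\cF_D$, with any order. The squares are
independent of that order by Theorem~\ref{thm:B}, and of the order of the crossings
by Lemma~\ref{lem:reorder}. A move (i) gives a map of objects, so it preserves the
squares by Theorem~\ref{thm:B}. For a move (ii), Lemma~\ref{lem:reorder} lets us
assume that $K$ keeps its order and that $B$ comes last. The move then replaces
$\Lambda F$ by $\Sigma^{|B|}\Lambda F$, and \eqref{eq:susp} applies.
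\end{proof}

\section{Examples}

In this section a simplex and its dual cochain are denoted by the same letter.

\begin{example}
Let $X_0=\{x\}$ and $X_{-1}=\{y\}$, with two edges $a<b$ from $x$ to $y$. This is the
model of a mod~$2$ Moore spectrum in \cite[\S8]{CM}. Of the four forks at $x$ of
index $-2$, only $(b,a)$ is positive, and
\[
c(b,a)=c(1_x,a)+c(b,1_x)=1+0 .
\]
So $y\smile_{-2}y=x$, that is, $\Sq^1[y]=[x]$.
\end{example}

\begin{example}\label{ex:weak}
Suppose that operations as in Theorem~\ref{thm:A} were natural for all free maps
that respect the order between arrows with a common source whose targets have the
same image. We derive a contradiction.

Let $X_1=\{x\}$ and $X_0=\{y,z\}$, with no other simplices. Let the only
non-identity arrows be edges $x\to y$ and $x\to z$ of type $\{0\}$, so that
$dy=dz=x$. Both $X_\bullet$ and the standard $1$-simplex map freely onto the object
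that consists of a single simplex in degree $1$, which forces $x\smile_1x=x$.
Restriction to the semi-simplicial set $\{y,z\}$ gives $y\smile_1x=0$ and
$y\smile_0z=0$. Applying \eqref{eq:cob} to these two products, we find
\begin{align*}
0&=x\smile_1x+y\smile_0x+x\smile_0y,\\
0&=x\smile_0z+y\smile_0x+y\smile_{-1}z+z\smile_{-1}y .
\end{align*}
The automorphism that exchanges $y$ and $z$ meets the weak condition vacuously, and
it acts trivially on $C^1$. Hence $x\smile_0z=x\smile_0y$ and
$y\smile_{-1}z=z\smile_{-1}y$. Adding the two equations now gives $x\smile_1x=0$, a
contradiction.
\end{example}

\end{document}
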